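\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\PP}{\mathbb P}
\newcommand{\f}[1]{\mathfrak{#1}}\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic $n$-Dimensional Manifolds\medskip\\
with Automorphism Group\medskip\\
of Dimension at Least $n^2-2n+3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We classify Kobayashi-hyperbolic manifolds of dimension $n\ge4$ whose automorphism group has dimension at least $n^2-2n+3$, and those of dimension $3$ whose group has dimension at least $7$. For group dimension $n^2-2n+2$ there are families depending on an arbitrary function. We also find, for every $n$, all integers that occur as the dimension of the automorphism group of an $n$-dimensional hyperbolic manifold.
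\end{quotation}

\section{Introduction}

Let $M$ be a connected Kobayashi-hyperbolic manifold of complex dimension $n$. Its holomorphic automorphisms form a Lie group $\Aut(M)$ acting properly on $M$, and $d(M):=\dim\Aut(M)$ is at most $n^2+2n$, with equality only for the ball $B^n$ (see \cite{Ka}, \cite{Ko}). We study which values $d(M)$ can take, and how far down these values allow one to describe $M$.

Isaev and Krantz \cite{IKra} settled the range $d(M)>n^2$. Isaev then classified the manifolds with $d(M)=n^2$ in \cite{I1} and those with $d(M)=n^2-1$ in \cite{I2}, \cite{I3}. In \cite{I2} he left open whether a classification exists for $d(M)=n^2-2$, $n\ge3$. The results we know of below $n^2-1$ carry extra assumptions. Homogeneous manifolds were classified down to $n^2-6$ by Isaev \cite{I4} and down to $n^2-8$ by Herrington \cite{H}. The dimensions that occur for Reinhardt domains were studied in \cite{GIK}.

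In this paper we make no extra assumptions, and our range grows with $n$. We write $\Delta=B^1$, $T_m$ for the bounded symmetric domain of type $\mathrm{IV}_m$, and $Q^3$ for the smooth projective quadric of dimension 3. A {\it space form} is one of $B^m$, $\CC^m$, $\PP^m$. A Hermitian holomorphic line bundle $\cL$ over a product of these spaces is {\it homogeneous} if its curvature is a linear combination of the K\"ahler forms of the factors. Such a bundle is given by one integer for each compact factor and one real number $\theta$ for each non-compact factor. For example, its norm is $|w|(1-|z|^2)^{-\theta}$ over $B^m$ and $|w|\exp(\theta|z|^2)$ over $\CC^m$. We also need the following groups of transformations of $\RR^2$, with parameter $\lambda>0$:
\begin{equation}\label{groups}
(x,y)\mapsto(\lambda x,\lambda^by)\quad(b\ne0\text{ fixed}),\qquad
(x,y)\mapsto(\lambda x,\lambda y+x\lambda\ln\lambda).
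\end{equation}

\begin{theorem}\label{main}\sl
Let $M$ be a connected hyperbolic manifold of dimension $n\ge3$ with $d(M)\ge n^2-2n+3$. If $n=3$, assume that $d(M)\ne6$. Then $M$ is holomorphically equivalent to one of the following:
\begin{itemize}
\item[(i)] $B^n$; \ $T_3$ $(n=3)$; \ $T_4$, $T_3\times\Delta$, $\Delta^4$ $(n=4)$; \ $T_5$, $T_4\times\Delta$, $T_3\times B^2$, $B^2\times B^2\times\Delta$ $(n=5)$; \ $T_6$, $B^3\times B^3$ $(n=6)$; \ $B^4\times B^3$ $(n=7)$;

\item[(ii)] $B^{n-1}\times N$, where $N$ is a hyperbolic Riemann surface, or $B^{n-2}\times N$, where $N$ is a $2$-dimensional hyperbolic manifold with $d(N)\ge3$;

\item[(iii)] a shell $\{v\in\cL:r<|v|<R\}$, $0\le r<R\le\infty$, or its universal cover, where $\cL$ is a homogeneous line bundle over $X$, and $X$ is a space form of dimension $n-1$, a product of space forms of dimensions $n-2$ and $1$, or (for $n=4$) one of $T_3$, $Q^3$;

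\item[(iv)] a ball bundle $\{v\in\cL^{\oplus q}:|v|<1\}$, where $\cL$ is a homogeneous line bundle over $X$, and $(X,q)$ is $(B^{n-1},1)$, $(B^{n-2}\times\Delta,1)$, $(B^{n-2},2)$, $(\Delta,n-1)$, or (for $n=4$) $(T_3,1)$;

\item[(v)] $W_\Omega:=\{(\zeta,z,w)\in\CC^{n-2}\times\CC\times\CC:(\re z,\ \re w-|\zeta|^2)\in\Omega\}$, where $\Omega\subset\RR^2$ is a domain on which one of the groups (\ref{groups}) acts properly, and which contains no line and no half-line $\{x=x_0,\,y<y_0\}$.
\end{itemize}
Conversely, every hyperbolic manifold on this list has $d(M)\ge n^2-2n+3$.
\end{theorem}

The 2-dimensional factors in (ii) are listed in \cite{IKra}, \cite{I1}, \cite{I3}. Each of (iii)--(v) depends on finitely many parameters; the domains $\Omega$ are described in Section \ref{hyp}. The non-homogeneous manifolds of \cite{I1} appear in (iii) and (iv), with $X$ a space form of dimension $n-1$. Our proof shows that a non-homogeneous manifold in the range of the theorem has $d(M)$ equal to $n^2$, $n^2-1$, $n^2-2n+4$ or $n^2-2n+3$. The bound $n^2-2n+3$ cannot be lowered (see Section \ref{examples}).

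Theorem \ref{main} leaves three things undone. The pair $n=3$, $d(M)=6$ is not covered. We have not removed repetitions from the list. Finally, although Proposition \ref{hypprop} decides the hyperbolicity of all other entries, for shells of indefinite curvature over flat and compact factors it gives only a critical value of $R/r$, which we do not compute; the borderline shell is not decided.

Our second result holds for all $n$ and all values of $d(M)$.

\begin{theorem}\label{values}\sl
Let $n\ge1$. An integer $d$ equals $d(M)$ for some connected $n$-dimensional hyperbolic manifold $M$ if and only if
\begin{equation}\label{form}
d=\sum_{i=1}^s(m_i^2+2m_i)+10\varepsilon+j,\qquad\sum_{i=1}^sm_i+3\varepsilon+j\le n,
\end{equation}
for some integers $s\ge0$, $m_i\ge1$, $j\ge0$ and $\varepsilon\in\{0,1\}$.
\end{theorem}

Thus every possible dimension is attained by a product of balls, bounded planar domains and at most one copy of $T_3$. For $n=5$, for instance, the values are $0,1,\dots,19,21,23,24,25,27,35$.

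The paper is organized as follows. Section \ref{isotropy} collects general lemmas. In Section \ref{blocks} we show that a standard $SU_m$- or $Sp_r$-factor of the principal isotropy group fibres $M$, off an analytic subset, over a space form, and always extends to a $U_m$-factor. This step replaces the orbit gluing of \cite{I1}, \cite{I2} and underlies both theorems. Sections \ref{nonhom}--\ref{hyp} prove Theorem \ref{main}, and Section \ref{secvalues} proves Theorem \ref{values}.

Looking for a large classical factor is a standard method in the theory of transformation groups (cf.\ Mann's gap theorem \cite{M}). The fibrations of Section \ref{blocks} are analogous to Kruzhilin's normal form for Reinhardt domains \cite{Kru}. For compact groups, bundles like those in (iii) and (iv) are familiar in cohomogeneity one K\"ahler geometry (see e.g.\ \cite{AZ}). The slices $\{\zeta=0\}$ of the domains in (v) are tubes of the kind studied in \cite{I3}, \cite{HI}.

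\section{Isotropy Subgroups}\label{isotropy}

Let $G$ be the identity component of $\Aut(M)$. We regard its Lie algebra $\f g$ as the algebra of complete holomorphic vector fields on $M$. For $x\in M$ let $O(x)$ be the orbit, $I_x$ the compact isotropy group and $\f g_x$ its Lie algebra. We identify $I_x$ with a group of unitary transformations of $T_xM$, and use the slice and principal orbit theorems freely (see \cite{DK}).

Fix a point $p$ on a principal orbit. Let $H$ be the identity component of $I_p$ and $\kappa$ the real codimension of $O(p)$. Then $H$ acts trivially on the normal space to $O(p)$, every $I_x$ contains a conjugate of $H$, and
\begin{equation}\label{count}
d(M)=\dim H+2n-\kappa .
\end{equation}

\begin{lemma}\label{fields}\sl
Let $\xi,\xi',\eta,\eta'$ be holomorphic vector fields on a complex manifold, with $\xi'(x)=i\xi(x)$ and $\eta'(x)=i\eta(x)$.

(a) The field $[\xi,\eta]-[\xi',\eta']+i[\xi',\eta]+i[\xi,\eta']$ vanishes at $x$.

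(b) If the manifold is hyperbolic and $\xi,\xi'$ are complete and commute, then $\xi(x)=0$.
\end{lemma}

\pf The field in (a) is the bracket of $\xi+i\xi'$ and $\eta+i\eta'$, both of which vanish at $x$. In (b), the map $s+it\mapsto\exp(s\xi+t\xi')x$ is an entire curve, hence constant.\qed

Let $L$ be a Lie group, $K$ a closed subgroup, and $V$ a $K$-invariant complement to $\f k$ in $\f l$ with a $K$-invariant complex structure $J$. Suppose $L$ acts holomorphically on a complex manifold $M_1$. We say that $M_1$ is {\it induced from} a $K$-invariant complex submanifold $N_1$ if $M_1=L\times_KN_1$ as a smooth $L$-manifold and the evaluation map $V\to T_xM_1$ is complex-linear for all $x\in N_1$.

\begin{lemma}\label{transfer}\sl
Let $M_1,M_2$ be induced from $N_1,N_2$, and let $\varphi$ be an automorphism of $L$ preserving $K$, $V$, $J$. If $f:N_1\to N_2$ is holomorphic and $f(kx)=\varphi(k)f(x)$ for $k\in K$, then $lx\mapsto\varphi(l)f(x)$ is a holomorphic map $M_1\to M_2$.
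\end{lemma}

\pf This map is smooth, has complex-linear differential along $N_1$, and intertwines two holomorphic actions.\qed

In particular, an induced manifold is determined by the $K$-manifold from which it is induced. We use two models.

(M1) If $L/K$ is Hermitian symmetric and $K$ acts on $\CC^q$ through a unitary character, then $L\times_K\CC^q=\cL^{\oplus q}$ for a homogeneous line bundle $\cL$. This bundle is induced from its fibre, since $V$ gives the horizontal spaces of the Chern connection.

(M2) The Heisenberg group acts by $\zeta\mapsto\zeta+u$, $w\mapsto w+2\langle\zeta,u\rangle+|u|^2+i\alpha$, where $u\in\CC^m$, $\alpha\in\RR$. Let $N$ be a domain on which the center acts by the translations $w\mapsto w+i\alpha$ of one coordinate. The manifold induced from $N$ is obtained by replacing $\re w$ with $\re w-|\zeta|^2$ in the definition of $N$. If the center acts by $w\mapsto w-i\alpha$, one uses $\re w+|\zeta|^2$.

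\begin{lemma}\label{fibration}\sl
Let $M_0\subset M$ be a $G$-invariant domain and $\pi:M_0\to X$ an equivariant map onto a simply connected homogeneous space, constant on a small slice through each point. Suppose that a compact group $S\subset G$ fixes $N:=\pi^{-1}(o)$ pointwise and fixes no non-zero vector in $T_oX$. Then $\pi$ is a smooth fibre bundle and $N$ is a connected complex submanifold. For $x\in N$, the sum of the non-trivial irreducible $S$-submodules of $T_xM$ is a complex complement to $T_xN$.
\end{lemma}

\pf By the slice theorem $\pi$ is smooth. Being equivariant, it is a fibre bundle, and its fibre is connected because $X$ is simply connected. Since $T_xM/T_xN\simeq T_oX$, the space $T_xN$ is exactly the fixed subspace of $S$, and so is complex.\qed

A {\it block} of a compact connected group $H'\subset U_k$ is a normal subgroup that acts on a subspace $E\simeq\CC^m$, $m\ge2$, as the standard $SU_m$ or $Sp_{m/2}$, and trivially on $E^\perp$.

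\begin{lemma}\label{subgroups}\sl
If $H'\subset U_k$ is compact, connected and has no blocks, then $\dim H'\le\binom k2+1$. If $k=3$ and $\dim H'=4$, or if $k\ge5$ and $\dim H'\ge\binom k2$, then $H'$ is conjugate to $SO_k$ or $U_1\cdot SO_k$.
\end{lemma}

\pf An irreducible subalgebra of $\f{su}_k$ other than $\f{su}_k$ and $\f{sp}_{k/2}$ has dimension at most $\binom k2$. For $k\ge5$ its dimension is at most $\binom k2-2$ unless it is $\f{so}_k$. For simple algebras this is read off from the dimensions of their smallest representations (see \cite{OV}). A non-simple one lies in $\f{su}_a\oplus\f{su}_b$ with $ab=k$, $a,b\ge2$, and the claim is immediate. As $\f{so}_3$ is the only proper irreducible subalgebra of $\f{su}_3$, the lemma follows for irreducible $H'$.

Now let $\CC^k$ split into $t\ge2$ irreducible summands of dimensions $k_j$. The center of $H'$ has dimension at most $t$. The image of the semisimple part in $\f{su}_{k_j}$ has dimension at most $\binom{k_j}2$, unless it is a simple ideal acting as $\f{su}_{k_j}$ or $\f{sp}_{k_j/2}$. Such an ideal is not a block, so it also acts non-trivially on another summand, of dimension $k_i\ge k_j$. Its dimension exceeds $\binom{k_j}2$ by at most
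$$
(k_j-1)(k_j+2)/2\le k_ik_j-\max(k_i,k_j).
$$
Choose one such pair $\{i,j\}$ for each such ideal. Distinct ideals give distinct pairs, so
$$
\dim H'\le\binom k2+t-\sum_{i<j}\max(k_i,k_j).
$$
The right-hand side is at most $\binom k2+1$, at most $\binom k2$ for $k=3$, and less than $\binom k2$ for $k\ge5$.\qed

\section{Blocks}\label{blocks}

Let $S$ be a block of $H$, acting on $E\simeq\CC^m$. As $H$ acts trivially on the normal space, $E$ is tangent to $O(p)$. Hence, as an $S$-module,
$$
\f g=\f s\oplus V\oplus\f c,
$$
where $V\simeq E$ and $\f c$ is the centralizer of $S$. Let $\overline N$ be the fixed point set of $S$ in $M$.

\begin{proposition}\label{block}\sl
The block $S$ is $SU_m$, and the following hold.

(i) There is $Z\in\f c$ such that $\f l:=\f s\oplus V\oplus\RR Z$ is an ideal of $\f g$ of one of three types: $\f{su}_{m,1}$ (hyperbolic), $\f{su}_{m+1}$ (elliptic), or the semidirect sum of $\f s$ and a Heisenberg algebra with center $\RR Z$ (parabolic). The line $\RR Z$ is an ideal of $\f c$, central for the first two types.

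(ii) Let $L$ be the simply connected group with Lie algebra $\f l$, and $K$ its connected subgroup with Lie algebra $\f s\oplus\RR Z$. Let $M_0$ be the complement of the fixed point set of $L$; unless the type is elliptic, $M_0=M$. Then $M_0=L\times_KN$ is induced from the connected complex submanifold $N:=\overline N\cap M_0$. If $Z$ vanishes on $N$, then $M\simeq B^m\times N$.

(iii) $H$ contains a group that acts on $E$ as $U_m$ and fixes $N$ pointwise.

(iv) Every automorphism of $\overline N$ commuting with the flow of $Z$ extends to an automorphism of $M$ commuting with $L$.
\end{proposition}

\pf {\bf Step 1. The Lie algebra.} The $V$-component of the bracket $V\times V\to\f g$ vanishes. For symplectic $S$ this follows from $-1\in S$. For $S=SU_m$, the action of the center of $S$ shows that this component is conjugate-linear in both arguments, and Lemma \ref{fields}(a) at $p$ shows that it is zero. Therefore
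$$
\f l:=\f s+V+[V,V]=\f s\oplus V\oplus\f z,\qquad\f z\subset\f c,
$$
is an ideal of $\f g$. The algebra $\f c$ acts on $V$ by elements of $D:=\operatorname{End}_S(V)$, which is $\CC$ or $\HH$. Fix an $S$-invariant inner product on $V$. The $\f z$-component of $[u,v]$ has the form
\begin{equation}\label{beta}
\sum_a\langle q_au,v\rangle Z(q_a),
\end{equation}
where $\{q_a\}$ is an orthonormal basis of $\im D$ and $q\mapsto Z(q)$ is a linear map of $\im D$ onto $\f z$.

The irreducible modules $\f s$ and $V$ each occur once in $\f g$. Suppose first that $V$ lies in the radical. Then $V=[\f s,V]$ lies in the nilradical, so $[V,V]=\f z$, and $\f z$ acts on $V$ by nilpotent elements of $D$, that is, trivially. Thus $\f z$ is central in $\f l$. We call this the {\it flat case}.

Otherwise $\f s$ and $V$ lie in one simple ideal of a Levi factor containing $\f s$, and this ideal equals $\f l$. The Killing form is definite on $V$, so $(\f l,\f s\oplus\f z)$ is an irreducible Riemannian symmetric pair. It has rank one because $S$ is transitive on the unit sphere of $V$. By the list of such pairs (see \cite{He}), either $S=SU_m$, $\dim\f z=1$ and $\f l$ is $\f{su}_{m,1}$ or $\f{su}_{m+1}$; or $S=Sp_r$, $\f z=\f{sp}_1$ and $\f l$ is $\f{sp}_{r,1}$ or $\f{sp}_{r+1}$.

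\smallskip\noindent
{\bf Step 2. The fibration.} Define $L$, $K$, $M_0$, $N$ as in (ii), with $\f k=\f s\oplus\f z$. The fixed point set of $L$ is analytic, and it is empty unless $L$ is compact. In each case $K$ is the normalizer of $\f s$ in $L$. Since $\f g=\f l+\f c$, the simply connected space $X:=L/K$ is the set of all $G$-conjugates of $\f s$.

Let $x\in N$. The algebra $\f l_x:=\f l\cap\f g_x$ is an $S$-submodule not containing $V$, so $\f s\subset\f l_x\subset\f k$. We claim that $\f l_x\cap\f z$ is abelian. If not, then $\f l_x=\f{sp}_r\oplus\f{sp}_1$. This algebra preserves no complex structure on $V$, so $V(x)\cap iV(x)=0$ and the slice module at $x$ contains a copy of $V$. Some nearby point $y$ then has $\f l_y=\f{sp}_{r-1}\oplus\f{sp}_1$, the stabilizer of a vector of $V$. But $\f l_y$ must contain a conjugate of $\f s$. For $r\ge2$ it is too small. For $r=1$ it is the diagonal $\f{sp}_1$, under which $\f l$ has no 4-dimensional irreducible summand. This proves the claim.

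Every isotropy algebra contains a conjugate of $\f s$. Hence $\pi(x):=[\f l_x,\f l_x]$ defines an equivariant map $M_0\to X$, constant on slices. By Lemma \ref{fibration}, $M_0=L\times_KN$, the fibre $N$ is a connected complex manifold, and $V(x)$ is a complex subspace for $x\in N$. Let $J_x$ be the resulting complex structure on $V$. It is a unit element of $\im D$, and $x\mapsto J_x$ is smooth and $K$-equivariant.

If $D=\CC$, then $J$ is constant. If $D=\HH$, take an orthonormal basis $q_1=J_x$, $q_2$, $q_3=q_1q_2$ of $\im D$. Apply Lemma \ref{fields}(a) to $u,q_1u,v,q_1v$ with $v=q_2u$. By (\ref{beta}) we obtain
\begin{equation}\label{int}
Z(q_3)(x)=iZ(q_2)(x).
\end{equation}

\noindent
{\bf Step 3. The case of abelian $\f z$.} By (\ref{int}) and Lemma \ref{fields}(b), $Z(q)$ vanishes at $x$ whenever $q\perp J_x$. Suppose that $J$ is not constant. For an open set of $q$ the function $\langle J_x,q\rangle$ then changes sign on $N$. Its zero set disconnects $N$, and so lies in no proper analytic subset. Thus all of $\f z$ vanishes on $N$. In the flat case $\f z$ is central in $\f l$, so $\f z=0$ and $V$ is abelian, contrary to Lemma \ref{fields}(b). In the unitary cases every $J_x$ commutes with $\ad\f z|_V$, which leaves only two values for $J_x$. This is again a contradiction.

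Hence $J$ is constant and $M_0$ is induced from $N$. In the flat case, for $q\perp J$ the central field $Z(q)$ vanishes on $N$ and therefore on $M$. So $[u,v]=\langle Ju,v\rangle Z$ with $Z\ne0$; here $M$ is also induced from $N$ by the Heisenberg group alone.

In all three types the unitary group of $(V,J)$ acts by automorphisms $\varphi$, fixing $Z$, on $L$ or on the Heisenberg group. By Lemma \ref{transfer} the maps $lx\mapsto\varphi(l)x$ are automorphisms of $M_0$. They preserve every $L$-orbit. In the elliptic case each fixed point of $L$ has a basis of invariant neighborhoods, so these maps extend continuously, hence holomorphically, to $M$. This gives (iii). Since $S$ is normal in $H$, it follows that $S=SU_m$.

The line $\RR Z=\f l\cap\f c$ is an ideal of $\f c$. For the simple types $\ad Z|_V$ is a non-zero element of $\im D$, and $D$ has no non-central 1-dimensional ideals in its Lie subalgebras; so $Z$ is central in $\f c$. If $Z$ vanishes on $N$, Lemma \ref{transfer} gives $M_0\simeq X\times N$, and hyperbolicity forces $X=B^m$. This completes (i) and (ii).

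Statement (iv) follows from Lemma \ref{transfer} when $M_0=M$. In the elliptic case $Z$ has no zeros on $N$, since a zero would yield a holomorphic immersion of $\PP^m$ into $M$. So the given automorphism preserves $N$ and extends to $M_0$. The extension is continuous on $M=L\overline N$ because $L$ is compact.

\smallskip\noindent
{\bf Step 4. The case $\f z=\f{sp}_1$ does not occur.} Here $K$ is transitive on the unit sphere of $\im D$, so $J$ is a submersion onto this sphere. We compare $M$ with $M':=\HH^{r+1}\setminus\{0\}$, on which $L$ acts linearly and whose complex structure is right multiplication by $i$. Let $e_0$ be a basis vector with isotropy algebra $\f s$, and $q_1$ the complex structure induced on $V$ at $e_0$. Set
$$
N_1:=J^{-1}(q_1),\qquad W:=V\oplus\RR Z(q_2)\oplus\RR Z(q_3).
$$
Give $W$ the complex structure that equals $q_1$ on $V$ and sends $Z(q_2)$ to $Z(q_3)$. The derivation of (\ref{int}) did not use hyperbolicity. Hence evaluation on $W$ is complex-linear both at the points of $N_1$ and at $e_0$, where its image is the complex tangent space to the orbit.

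Let $\f l=\f{sp}_{r,1}$, and take the isotropic vector $\nu=e_0+e_1$. The operators $\xi_q:v\mapsto\nu q(\nu,v)$, $q\in\im\HH$, belong to $\f l$ and commute. In $M'$ the value of $-\xi_k$ at $e_0$ is $i$ times that of $\xi_j$. So both lie in $\f s\oplus W$, and their $W$-components satisfy the same relation. The relation therefore holds at the points of $N_1$. As $\xi_j$ has a non-zero $V$-component, this contradicts Lemma \ref{fields}(b).

Let $\f l=\f{sp}_{r+1}$. The submanifold $N_1$ is the zero set in $N$ of the holomorphic field $(q_1u)-i\cdot u$, where $0\ne u\in V$; hence it is complex. Let $K_1\subset L$ and $\widehat K\subset\widehat L:=SU_{2r+2}$ be the stabilizers of the line $\CC e_0$. The group $K_1$ acts on $N_1$ through its character on this line, so the action extends to $\widehat K$. Since $L/K_1=\widehat L/\widehat K=\PP^{2r+1}$, we have
$$
M_0=L\times_{K_1}N_1=\widehat L\times_{\widehat K}N_1 .
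$$
Let $\widehat V$ be the standard complement to the Lie algebra of $\widehat K$. Elements of $W$ and $\widehat V$ with the same value at $e_0$ differ by an element of $\f{su}_{2r+1}$, which acts trivially on $N_1$. So evaluation on $\widehat V$ is complex-linear along $N_1$, and $\widehat K$ has complex-linear differentials there. As $\widehat L=L\widehat K$, the group $\widehat L$ acts holomorphically on $M_0$. Its orbits are those of $L$, so the action extends to $M$ as in Step 3. Moving $p$ by $\exp\f z$, we may assume that $p\in N_1$. Then $H$ contains $SU_{2r+1}$, in which $S$ is not normal. This contradiction completes the proof.\qed

Distinct blocks act on orthogonal subspaces. By Proposition \ref{block}(iii),
\begin{equation}\label{split}
H=U_{m_1}\times\dots\times U_{m_s}\times H',\qquad H'\subset U_k,\qquad k=n-\sum m_i,
\end{equation}
where all $m_i\ge2$ and $H'$ has no blocks.

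\section{The Non-Homogeneous Case}\label{nonhom}

In this section $M$ is as in Theorem \ref{main} and $\kappa\ge1$.

\begin{proposition}\label{cases}\sl
One of the following holds:

(A) $\kappa=1$, and $H$ is $U_{n-1}$, $U_{n-2}\times U_1$, or (for $n=4$) $U_1\cdot SO_3$;

(B) $\kappa=2$, and $H$ is $U_{n-1}$ or (for $n\ge4$) $U_{n-2}\times U_1$;

(C) $\kappa=1$, $n\ge4$, and $H=U_{n-2}$.
\end{proposition}

\pf By (\ref{count}), $\dim H\ge(n-2)^2-1+\kappa$. The group $H$ fixes the complex span of the normal space. For $\kappa\ge3$ this would give $H\subset U_{n-2}$, which is too small. So $\kappa\le2$ and $H\subset U_{n-1}$.

For $n=3$ we have $\dim H\ge1+\kappa$, so by (\ref{split}) either $H=U_2$, or $H=U_1\times U_1$ and $\kappa=1$. Let $n\ge4$. If $H$ has no blocks, Lemma \ref{subgroups} gives $n=4$, $\kappa=1$ and $H=U_1\cdot SO_3$. A block of size $m\le n-3$ would give $n\ge5$ and $\dim H\le(n-3)^2+4<(n-2)^2$. So any block has $m\ge n-2$, and (\ref{split}) leaves only the listed cases.\qed

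\begin{proposition}\label{AB}\sl
In case (B), $M$ is as in (ii) of Theorem \ref{main}. In case (A), it is as in (iii) or (iv).
\end{proposition}

\pf Write $H=H_1$ or $H=H_1\times H_2$. Each $H_j$ acts irreducibly on a subspace $E_j$ and contains the scalar circle of $E_j$. Let $t_j$ be the generator of this circle that acts as $i$, and let $t:=\sum t_j$. In this proof $\f c$ denotes the centralizer of the $t_j$. The weight decomposition gives
$$
\f g=\f c\oplus\bigoplus V_j,\qquad V_j\simeq E_j,\qquad[V_1,V_2]=0,\qquad[V_j,V_j]\subset\f c .
$$
By Lemma \ref{fields}(b), $[V_j,V_j]\ne0$.

In case (B), $\f c=\f h$. The space $[V_1,V_1]$ commutes with $V_2$, so it lies in $\f h_1$. By (iii) and (ii) of Proposition \ref{block}, $M\simeq B^m\times N$ with $m\ge n-2$, as required.

In case (A), $\f c=\f h\oplus\RR Z$, where $Z$ commutes with $\f h$. It acts on each $V_j$ by a scalar, which we can make real by subtracting a multiple of $t_j$ from $Z$. These scalars are then zero because $Z$ commutes with $[V_j,V_j]$. So $Z$ is central in $\f g$.

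The symmetric pair $(\f g,\f c)$ defines a simply connected Hermitian symmetric space $X=\widetilde G/K=\prod X_j$, where $\widetilde G$ is the universal cover of $G$. Its isotropy representation is that of $H$, so $X$ is one of the spaces in (iii). If $X_j$ is a bounded domain, then $V_j\not\subset\f g_x$ for all $x$, because elements of $\ad V_j$ have non-zero real eigenvalues. If $X_j$ is flat or compact, then $[V_j,V_j]\not\subset\f h$. Otherwise the orbit of $p$ under $V_j+[V_j,V_j]$ would be a complex submanifold covered by $X_j$.

When $\f h\subset\f g_x$, the algebra $\f g_x$ is the sum of $\f h$ or $\f c$ and some of the $V_j$. By the last two remarks, $\f g_x=\f h$ if in addition $Z(x)\ne0$. So on the connected set $M^*:=\{Z\ne0\}$ every $\f g_x$ is conjugate to $\f h$. It contains a unique element $t_x$ acting as $i$ on the complex tangent space to $O(x)$. The map $x\mapsto t_x$ is equivariant and constant on small slices, so it maps $M^*$ onto the adjoint orbit of $t$, which is $X$. Apply Lemma \ref{fibration} with the circle generated by $t$. It shows that $M^*$ is induced from a connected complex curve $N$ through $p$, on which $H$ acts trivially.

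The field $Z$ is complete and has no zeros on the hyperbolic curve $N$. Up to scaling $Z$, therefore, $N$ is an annulus or a punctured disc rotated by $Z$, or the universal cover of one. By (M1), $M^*$ is a shell over $X$ or its universal cover. If $M=M^*$, we obtain (iii).

Suppose now that $Z(x)=0$; we may assume that $H$ fixes $x$. Orbits of codimension greater than one are isolated, so $O(x)$ is a component of the zero set of $Z$ and hence a complex manifold. It is covered by the product of those $X_j$ for which $V_j\not\subset\f g_x$, and hyperbolicity forces these factors to be bounded. Write $X=X^-\times X^+$, with $X^-$ the product of the bounded factors, and define $V^\pm$, $\f h^\pm$ accordingly. We have shown that $\f g_x=\f c\oplus V^+$.

The projection $M^*\to X^-$ is holomorphic and bounded, so it extends to an equivariant map $M\to X^-$. The fibre $N'$ through $p$ is connected. It contains $x$, because $H$ has only one fixed point in $X^-$. The stabilizer $G'$ of $N'$ is connected with Lie algebra $\f g_x$. Thus $G'$ fixes $x$ and acts on $N'$ with cohomogeneity one, so it is transitive on real directions in $T_xN'$. A non-compact hyperbolic manifold with such a compact group is a ball \cite{GK}. Hence $N'\simeq B^q$, with $q=1+\dim X^+$ and $G'$ acting unitarily. As $M$ is not a ball, $X^-$ is not a point.

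The algebra $\f h^-$ acts trivially on $T_pN'$, hence on $N'$. It follows that $V^-(y)$ is a complex subspace for $y\in N'$, and that $M$ is induced from $N'$ by the group with Lie algebra $V^-+[V^-,V^-]$. The algebra $[V^-,V^-]\subset\f h^-\oplus\RR Z$ acts on $B^q$ by scalars, since $Z$ is central. By (M1), $M$ is as in (iv).\qed

\begin{proposition}\label{C}\sl
In case (C), $M$ is as in (ii) or (v) of Theorem \ref{main}.
\end{proposition}

\pf Here $d(M)=n^2-2n+3$. We return to the notation of Proposition \ref{block}, with $m=n-2$. The set $\overline N$ is a connected complex surface: at a fixed point of $L=SU_{m+1}$ the tangent module can only be $\CC^{m+1}\oplus\CC$, so $N$ is dense in $\overline N$. The identity component of the centralizer of $S$ acts on $\overline N$ through a 3-dimensional group $C$, properly, effectively and with cohomogeneity one. Its Lie algebra is $\f c':=\f c/\f u_1$. The restriction $\xi$ of $Z$ spans an ideal of $\f c'$. If $\xi=0$, we obtain (ii), so assume that $\xi\ne0$.

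Then $\f c'$ is solvable, and $\f c'=\f a\oplus\RR A$ with $\f a$ a 2-dimensional abelian ideal containing $\xi$. The operator $\ad A|_{\f a}$ has real eigenvalues. It is non-zero by Lemma \ref{fields}(b), since a 3-dimensional real subspace of $\CC^2$ contains a complex line. So $\operatorname{Ad}C$ is triangular with positive diagonal, and all isotropy groups are central in $C$. The center of $\f c'$ lies in $\f a$ and has dimension at most one. Let $N^*$ be $\overline N$ with the zeros of a non-zero central field, if there is one, removed. A central element fixing a point of $N^*$ fixes a real hypersurface pointwise. Hence $C$ acts freely on $N^*$, with a connected 1-manifold as quotient.

By Lemma \ref{fields}(b), a basis of $\f a$ is a commuting holomorphic frame on $N^*$. It defines a local biholomorphism $\delta=(z,w)$ from the universal cover $\widetilde N^*$ to $\CC^2$, under which $\f a$ becomes the algebra of imaginary translations. After adding an element of $\f a$, the field $A$ becomes affine with real coefficients. Deck transformations act as translations commuting with $A$.

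The quotient $\widetilde N^*/\exp\f a$ is a product $\RR\times I$, with $I$ an interval. The map $(x,y)=(\re z,\re w)$ immerses it in $\RR^2$ and takes each $\RR\times\{s\}$ onto a trajectory of $A$. No such trajectory is a point. Nor is it a straight line, which would give an entire curve in $N^*$.

\smallskip\noindent
{\bf Case 1. The center of $\f c'$ is trivial.} Then $N^*=\overline N$, the block is parabolic, and the linear part of $A$ is invertible. Choose $w$ so that the center of the Heisenberg group acts by $w\mapsto w+i\alpha$. After real translations and substitutions $z\to cz$, $w\to w+c'z$, the field $A$ generates one of the groups (\ref{groups}). By Lemma \ref{transfer} and (M2), $\delta$ extends to a local biholomorphism $(\zeta,z,w)$ of a cover of $M$, with $y=\re w-|\zeta|^2$.

The negative $y$-axis is not among our trajectories, since otherwise the line $\{z=0,\,w=-1\}$ would lift to an entire curve in $M$. So the image of $\RR\times I$ lies in the simply connected domain $\RR^2\setminus\{x=0,\,y\le0\}$, where $A$ has no zeros. By the Poincar\'e--Bendixson argument, a transversal in this domain meets each trajectory at most once. Hence $\RR\times I$ is mapped injectively onto a domain $\Omega$, on which the flow is proper. No non-zero translation commutes with $A$, so there are no deck transformations and $M\simeq W_\Omega$. A line in $\Omega$, or a half-line $\{x=x_0,\,y<y_0\}$, would give a complex line in $W_\Omega$. Thus we obtain (v).

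\smallskip\noindent
{\bf Case 2. The center of $\f c'$ is non-trivial.} We show that this is impossible. Choose coordinates in which the center is spanned by $i\partial_w$ and
$$
A=\epsilon\,\partial_z+z\,\partial_w\qquad\text{or}\qquad A=z\,\partial_z+\epsilon\,\partial_w,\qquad\epsilon\in\RR .
$$
Since points and lines are excluded, $\epsilon\ne0$ in the first case, and we may assume that $x>0$ in the second. The trajectories are the graphs $y=\phi(x)+\mathrm{const}$, with $\phi=x^2/2\epsilon$ or $\phi=\epsilon\ln x$ respectively. Therefore $\delta$ is injective, with image
$$
\{z\in Y,\ a<\re w-\phi(\re z)<b\},
$$
where $Y$ is $\CC$ or the right half-plane. Hyperbolicity gives $(a,b)\ne\RR$, so deck transformations are imaginary translations of $w$. Thus $N^*$ is a shell in a homogeneous line bundle over $Y$, or the universal cover of one.

Suppose that $\overline N\ne N^*$. The complement consists of orbits that are complex curves, on which the quotient of $\f c'$ by its center is transitive. By Lemma \ref{fields}(b) this quotient is not abelian, so $Y$ is the half-plane. The center generates a circle, so $N^*$ is a shell $\{r<|v|<R\}$. As one approaches such a curve, $|v|$ tends to $r$ or $R$. Replacing $v$ by $1/v$ if necessary, we may assume that $v$ is locally bounded there. Then $(z,v)$ extends holomorphically and equivariantly across the curve, and maps it bijectively onto the zero section. Hence $r=0$. By hyperbolicity $R<\infty$, so there is no second curve, and $\overline N$ is the disc bundle.

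In every case the automorphisms of the line bundle that cover isometries of $Y$ give a 4-dimensional group acting on $\overline N$ and commuting with $i\partial_w$. If $\xi$ is central, Proposition \ref{block}(iv) then gives $\dim\f c'\ge4$, a contradiction.

If $\xi$ is not central, the block is parabolic, $A=z\partial_z+\epsilon\partial_w$, and $\xi$ is a multiple of $i\partial_z$. By (M2), $M$ is obtained from $\overline N$ by replacing $\re z$ with $\re z\mp|\zeta|^2$. With the upper sign, $M$ is a shell, the cover of a shell, or a disc bundle over $B^{n-1}$, so $d(M)\ge n^2$. With the lower sign, $M$ contains the entire curve $\zeta=(e^\tau,0,\dots,0)$, $z=0$, $w=2\epsilon\tau+\mathrm{const}$. Both are contradictions.\qed

\section{The Homogeneous Case}\label{hom}

By Nakajima's theorem \cite{N}, a homogeneous hyperbolic manifold is a contractible bounded homogeneous domain. On such a domain a complete holomorphic field that commutes with a transitive group is zero. Indeed, it is a Killing field of constant length for the Bergman metric, whose Ricci curvature is negative, and Bochner's formula applies. We also use the fact that the identity component of the automorphism group of a product of hyperbolic manifolds is the product of those of the factors (see \cite{Ko}).

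\begin{proposition}\label{homprop}\sl
Let $M$ be homogeneous, and let $H'$ and $k$ be as in (\ref{split}).

(a) If $k\le2$, then $M$ is a product of balls.

(b) If $k\ge3$, then $H'\ne SO_k$.
\end{proposition}

\pf For a non-parabolic block, $Z$ is central in $\f c$, and $\f c$ is transitive on $N$. So $Z$ vanishes on $N$ and $M\simeq B^m\times N$, where $N$ has the same $H'$ and $k$. We may therefore assume that all blocks are parabolic.

The spaces $V_i$ of distinct blocks commute, since $[V_i,V_j]\subset V_i\cap V_j$. Combining the fibrations, we see that $M$ is induced, by the product of the Heisenberg groups, from the common fixed set $N_*$ of the blocks. This is a connected $k$-dimensional manifold, on which the centralizer of the blocks is transitive. Each $Z_i$ is non-zero on $N_*$, because it is central in the inducing group and non-zero on $M$.

(a) The manifold $N_*$ is a point, $\Delta$, $B^2$ or $\Delta^2$, and we may assume that there is at least one block. Each $Z_i|_{N_*}$ spans a non-central ideal in a transitive algebra. It is therefore a nilpotent element of $\f{sl}_2(\RR)$, $\f{su}_{2,1}$ or $\f{sl}_2(\RR)\oplus\f{sl}_2(\RR)$, and its line has normalizer of dimension at least $2k$. For $k=2$, regular nilpotent elements have 3-dimensional normalizers. Hence $Z_i$ is a multiple of the translation $i\partial_w$ in a realization $\{\re w>0\}$ or $\{\re w>|z|^2\}$ of $N_*$ or of one factor of $\Delta^2$. As the $Z_i$ commute, one realization serves for all of them.

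By (M2), $M$ is obtained by replacing each such $\re w$ with $\re w-\sum\pm|\zeta_i|^2$. All signs are positive, since otherwise $M$ contains a complex line. So $M$ is a ball or a product of two balls.

(b) If $H'=SO_k$, then $N_*$ carries a non-zero $(k,0)$-form $\sigma$ invariant under the transitive group. Write $\bar\partial\sigma=\alpha\wedge\sigma$. The $(0,1)$-form $\alpha$ is invariant, hence zero, so $\sigma$ is holomorphic. The Bergman kernel form is a constant multiple of $\sigma\wedge\bar\sigma$, so the Bergman metric vanishes. This is absurd.\qed

Now let $M$ be homogeneous with $d(M)\ge n^2-2n+3$. For $n\le5$ this bound is at least $n^2-7$, and the lists of \cite{I4}, \cite{H} show that $M$ appears in (i) or (ii) of Theorem \ref{main}.

Let $n\ge6$. We have $\dim H\ge n^2-4n+3$, while (\ref{split}) and Lemma \ref{subgroups} give $\dim H\le(n-k)^2+\binom k2+1$. The last expression is convex in $k$, and it is too small for $k=3$ and for $k=n-2$. So $k\le2$ or $k=n$.

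If $k\le2$, then $M$ is a product of balls, the squares of whose dimensions add up to at least $n^2-4n+3$. Either some factor has dimension at least $n-2$, or $M$ is $B^3\times B^3$ or $B^4\times B^3$. If $k=n$, then $n=6$ and $H\supset SO_6$ by Lemma \ref{subgroups}. As $-1\in H$, the domain is symmetric, and it is $T_6$. This proves the first assertion of Theorem \ref{main}.

\section{The Manifolds on the List}\label{hyp}

The converse in Theorem \ref{main} is checked by exhibiting groups. It is clear for (i) and (ii). In (iii) and (iv) we take the lifts of the holomorphic isometries of the factors of $X$, together with $U_1$ or $U_q$ acting in the fibres. In (v) we take $U_{n-2}$, the Heisenberg group, the imaginary translations of $z$, and the group (\ref{groups}) with $\zeta$ suitably dilated. Each of these groups has dimension at least $n^2-2n+3$. This completes the proof of Theorem \ref{main}.

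We now discuss which entries are hyperbolic. As before, $X^+$ is the product of the flat and compact factors of $X$.

\begin{proposition}\label{hypprop}\sl
All manifolds in (i), (ii), (iv), (v) are hyperbolic. For a shell in (iii), and equally for its universal cover, the following hold.

(a) If $X^+$ is a point, the shell is hyperbolic if and only if $(r,R)\ne(0,\infty)$.

(b) If $\cL$ is flat along a factor of $X^+$, the shell is not hyperbolic.

(c) Suppose that $X^+$ is not a point and $\cL$ has definite curvature on $X^+$. Passing to the dual if necessary, let it be negative. Then the shell is hyperbolic if and only if $R<\infty$.

(d) Otherwise $X=X^+$, and the curvature has opposite signs on the two factors. The shell is not hyperbolic if $r=0$ or $R=\infty$. Let $\omega\in[0,\infty]$ be the infimum of the oscillation of $\ln|v|$ over non-constant entire curves in $\cL$ missing the zero section. The shell is hyperbolic if $\ln(R/r)<\omega$, and is not if $\ln(R/r)>\omega$.
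\end{proposition}

\pf We use Eastwood's criterion (see \cite{Ko}): a manifold is hyperbolic if it maps holomorphically to a hyperbolic manifold so that small open sets have hyperbolic preimages. It settles (iv) and (a), and it reduces (c) to the case $X=X^+$. In (b) the shell contains a copy of the factor.

Consider (c) with $R<\infty$. If $X$ is flat, the punctured disc bundle is covered by a ball. If $X$ is compact, it is a bounded part of an affine cone. In the mixed case it projects, with locally bounded fibres, to such a bundle over the compact factor. If $R=\infty$, restrict $\cL$ to a line in one factor. The shell then contains a curve $w=\mathrm{const}$ over $\CC$, or a quotient of the exterior of a ball in $\CC^2$, so it is not hyperbolic.

The first claim of (d) follows by restricting to one factor. If $\ln(R/r)>\omega$, a rescaled entire curve lies in the shell. If a shell with $0<r<R<\infty$ is not hyperbolic, then Brody's reparametrization lemma (see \cite{Ko}) gives a non-constant entire curve in its closure, because the isometry group is cocompact on that closure. Hence $\omega\le\ln(R/r)$.

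It remains to treat $W_\Omega$. If $\Omega$ misses the $y$-axis, it lies in a half-plane $\pm x>0$, above one orbit of the group. We apply Eastwood's criterion to the projection to $z$. Otherwise $\Omega$ contains the positive $y$-axis. If $b<0$, properness keeps $\Omega$ off the $x$-axis, so
$$
\Omega=\{y>0,\ sy^{1/b}<x<ty^{1/b}\},
$$
with $s$ or $t$ finite. Here we project to the ball $\{\re w>|\zeta|^2\}$.

In the remaining cases $\Omega=\{y>h(x)\}$. For the first group (\ref{groups}), with $b>0$, we have $h=sx^b$ for $x\ge0$ and $h=t|x|^b$ for $x\le0$. For the second group, $h$ is $x\ln|x|$ plus such a function with $b=1$. The domain $W_\Omega$ projects with locally bounded fibres to the tube $\Omega+i\RR^2$, so it suffices to show that this tube is hyperbolic. The essential cases are due to Huckleberry and Isaev \cite{HI}; we give a short argument covering all of them.

For the first group with $b=1$, the absence of lines makes $\Omega$ a convex angle smaller than $\pi$, and the tube is a bidisc. For $b\ne1$ it lets us assume that $s>0$. The group generated by (\ref{groups}) and the imaginary translations acts properly and cocompactly on the tube over $\RR^2\setminus\{0\}$. If our tube is not hyperbolic, Brody's lemma gives a non-constant entire curve whose real part $(x,y)$ lies in $\overline\Omega$. The harmonic function $x$ is non-constant, since otherwise $y$ would be bounded below. So $x$ takes both signs.

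Let $\gamma_\pm$ be the highest orbit in $\{\pm x>0\}$ such that the part of the curve in this half-plane lies on or above it. For $b>1$ and for the second group, $\gamma_+$ is strictly convex. For $b<1$, $\gamma_-$ is strictly convex; otherwise $y\ge0$, so $y$ is constant and $x$ is bounded above. Cut off a small cap $\{\ell>-\epsilon\}$ from the region above the strictly convex orbit, where $\ell$ is an affine function vanishing on a tangent line. After applying a group element, the curve meets this cap. The function on $\CC$ equal to $\ell(x,y)$ where the curve is in the cap, and to $-\epsilon$ elsewhere, is bounded and subharmonic, hence constant. So the curve stays in the cap and $x$ is bounded, a contradiction.\qed

\section{The Values of $d(M)$}\label{secvalues}

Let $P(n)$ be the set of integers (\ref{form}), with $P(0)=\{0\}$. Each of them is attained by the product of the balls $B^{m_i}$, $\varepsilon$ copies of $T_3$, $j$ annuli, and as many triply connected bounded planar domains as are needed to reach dimension $n$. Clearly $m^2+2m+P(n-m)\subset P(n)$. Set $\tau(k):=(k+1)(k+2)/2$.

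\begin{lemma}\label{numbers}\sl
Let $k\ge1$ and $0\le e\le\tau(k)$. Then $e\in P(k)$, unless $e=\tau(k)-1$ and $k\in\{1,2,5,14\}$.
\end{lemma}

\pf For $k\le5$ this follows from
$$
P(1)=\{0,1,3\},\qquad P(2)=\{0,1,2,3,4,6,8\},\qquad P(3)\supset\{0,\dots,11\},
$$
$$
P(4)\supset\{0,\dots,16,18\},\qquad P(5)\supset\{0,\dots,19,21\}.
$$
Let $k\ge6$, and argue by induction, assuming that $e\ge3$. Write $e=\mu^2-1+\rho$ with $0\le\rho\le2\mu$, and put $j:=k-\mu+1$, so that $0\le j<k$. If $\rho\in P(j)$, we are done. Otherwise $\rho\ge1,2,5,12,17,20$ for $j=0,\dots,5$ respectively, and $\rho\ge\tau(j)-1$ for $j\ge6$. The inequality $e\le\tau(k)$ reads
\begin{equation}\label{ineq}
\mu(\mu-2j-1)\le j(j+1)+2-2\rho .
\end{equation}
The right-hand side is at most zero, and is negative for $j\ge2$. For $j\le2$ this gives $k\le5$. For $j\ge3$ it gives $\mu\le2j$ and hence $\rho\le4j$, which excludes $j=4$ and $j\ge6$. For $j=3$ we get $\rho=12$, $\mu=6$, violating (\ref{ineq}). For $j=5$ we get $\rho=20$, $\mu=10$, that is, $k=14$ and $e=119=\tau(14)-1$.\qed

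\noindent{\bf Proof of Theorem \ref{values}:} By (\ref{count}) and (\ref{split}),
$$
d(M)=\sum(m_i^2+2m_i)+e,\qquad e:=\dim H'+2k-\kappa .
$$
If $e\in P(k)$, and in particular if $k=0$, then $d(M)\in P(n)$. By Lemma \ref{subgroups}, $e\le\tau(k)$. So by Lemma \ref{numbers} we may assume that $e=\tau(k)-1$ and $k\in\{1,2,5,14\}$.

Suppose that $\kappa>0$. Then $H'$ fixes a non-zero vector and lies in $U_{k-1}$. This gives $e\le1$ for $k=1$, and $e\le\tau(k)-k$ for $k\ge2$ by Lemma \ref{subgroups}. Both contradict $e=\tau(k)-1$. Hence $M$ is homogeneous and $\dim H'=\binom k2$.

For $k\le2$, Proposition \ref{homprop}(a) shows that $M$ is a product of balls, so $d(M)\in P(n)$. For $k=5$ and $k=14$, Lemma \ref{subgroups} gives $H'=SO_k$, contrary to Proposition \ref{homprop}(b). The proof is complete.\qed

\section{Examples for the Case $d(M)=n^2-2n+2$}\label{examples}

We finish by showing that the range of Theorem \ref{main} cannot be extended. The construction follows those in \cite{GIK}, \cite{I1}. Let $n\ge3$, and let $\psi\not\equiv0$ be a smooth function with compact support in $(0,1)$ and small $C^2$-norm. Consider the strongly convex Reinhardt domain
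$$
D_\psi:=\{(z',z_n)\in\CC^{n-1}\times\CC:|z'|^2+|z_n|^2+\psi(|z_n|^2)<1\}.
$$
By \cite{Su}, bounded Reinhardt domains containing the origin are equivalent only if they differ by dilations and a permutation of coordinates. Hence the $D_\psi$ are pairwise non-equivalent, and none of them is a ball.

By \cite{W}, the group $\Aut(D_\psi)$ is compact. The orbit of the origin has a tangent space invariant under the scalar circle, so it is a compact complex submanifold, that is, a point. The identity component of $\Aut(D_\psi)$ is therefore linear by Cartan's theorem. It contains $U_{n-1}\times U_1$, a maximal connected subgroup of the unitary group, and it is not the whole unitary group. Thus $d(D_\psi)=n^2-2n+2$ for every such $\psi$.

\end{document}
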